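\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tautwo}{\tau^{(2)}}
\newcommand{\cut}{\setminus\hspace{-0.15cm}\setminus}
\newcommand{\detr}{{\det}^r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}

\title[Square-root cancellation for the $L^2$-Alexander torsion]{Square-root cancellation in the leading coefficient of the $L^2$-Alexander torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

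\begin{document}

\begin{abstract}
We show that the leading coefficient of the $L^2$-Alexander torsion of a non-split alternating or positive link is an algebraic number, and that it is at most the square root of the absolute value of the leading coefficient of the Alexander polynomial. The exponent $1/2$ is optimal. The bound comes from a general inequality: over a free group, the squared Fuglede--Kadison determinant of a Fox Jacobian is at most the permanent of the matrix which counts letters.

We also compute the leading coefficient exactly for a family of hyperbolic links indexed by the 2-connected plane graphs. The answer is given by the entropy of random spanning trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The leading coefficient}
Let $N\ne S^1\times D^2$ be a connected irreducible 3-manifold with infinite fundamental group whose boundary is empty or a union of tori. To a class $\phi\in H^1(N;\Z)$, Dubois, Friedl and L\"uck \cite{DFL16} associate the $L^2$-Alexander torsion $\tautwo(N,\phi)$, a function of $t>0$ which is defined up to a power of $t$. Its value at $t=1$ is $e^{\vol(N)/6\pi}$ by L\"uck--Schick \cite{LS99}. Liu \cite{Liu17} proved that its degree is the Thurston norm of $\phi$, and that it is asymptotic to a monomial $C(N,\phi)\,t^k$ as $t\to\infty$. The number $C(N,\phi)$ is called the \emph{leading coefficient}. We will use two facts about it.

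\begin{theorem}\label{thm:known}
Let $N$ and $\phi$ be as above.
\begin{enumerate}
\item We have $1\leqslant C(N,\phi)\leqslant e^{\vol(N)/6\pi}$.
\item If $\Sigma$ is a Thurston norm minimizing surface dual to $\phi$, then $C(N,\phi)$ equals the relative $L^2$-torsion $\tautwo(N\cut\Sigma,\Sigma_-)$.
\end{enumerate}
\end{theorem}

Here $N\cut\Sigma$ is $N$ cut along $\Sigma$, and $\Sigma_-$ is the negative copy of $\Sigma$ in its boundary. Part (1) is in \cite{Liu17}. In part (2), the inequality $\leqslant$ is due to Ben Aribi, Friedl and Herrmann \cite{BFH22}. They conjectured equality, which was proved by Duan \cite{Du25}.

The paper \cite{BFH22} asks how $C(N,\phi)$ can be expressed through the topology and geometry of $N$, and whether the $L^2$-Alexander torsion is related to quantum invariants. The values found there are $1$, for instance for 2-bridge knots, and exponentials of volumes of JSJ-components on which $\phi$ vanishes. Duan obtained values greater than $1$ on hyperbolic chain link exteriors.

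\subsection{The main results}
For a non-split non-trivial oriented link $L\subset S^3$, let $C(L)$ be the leading coefficient of its exterior for the class which sends each meridian to $1$. Let $a(L)$ be the absolute value of the leading coefficient of the one-variable Alexander polynomial $\Delta_L$. Our first result compares these numbers for the homogeneous links of Cromwell \cite{Cr89}, which include the alternating links and the positive links.

\begin{theorem}\label{thm:links}
Let $L$ be a non-trivial link with a connected homogeneous diagram. Then $C(L)$ is an algebraic number, and
\[ 1\,\leqslant\, C(L)\,\leqslant\,\sqrt{a(L)}. \]
\end{theorem}

The two numbers are determinants of the same matrix over a free group, taken in the regular and in the trivial representation. In the trivial representation the determinant is a sum of $a(L)$ terms of equal sign. The theorem says that in the regular representation there is at least as much cancellation as one expects from random signs. This turns out to be a property of all Fox Jacobians.

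\begin{theorem}\label{thm:main}
Let $w_1,\dots,w_n$ be words in the free group $F=\langle x_1,\dots,x_n\rangle$, and let $M_{ij}$ be the number of letters $x_j^{\pm1}$ in $w_i$. Then
\[ \detr_F\Big(\frac{\partial w_i}{\partial x_j}\Big)\,\leqslant\,\sqrt{\per(M)}. \]
\end{theorem}

Here $\detr_F$ is the regular Fuglede--Kadison determinant and $\per$ is the permanent. The analogous statement for arbitrary matrices over $\Z[F]$ is false, already for the $1\times1$ matrix $1+1$.

\begin{corollary}\label{cor:handlebody}
Let $\Sigma\subset N$ be a connected Thurston norm minimizing surface with non-empty boundary, dual to $\phi$, such that $N\cut\Sigma$ is a handlebody. Then $C(N,\phi)$ is algebraic. If $M$ is the matrix of geometric intersection numbers between loops forming a basis of $\pi_1(\Sigma_-)$ and disks cutting the handlebody into a ball, then $C(N,\phi)^2\leqslant\per(M)$.
\end{corollary}

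The hypothesis holds for a minimal genus Seifert surface of any non-trivial knot whose exterior contains no closed essential surface.

Next we give exact values. Let $G$ be a 2-connected plane graph with at least three edges; we allow parallel edges but no loops. Joining each vertex of $G$ to the centers of the adjacent faces produces a plane bipartite graph $\Gamma_G$. Let $L_G$ be the positive alternating link with Seifert graph $\Gamma_G$. It is hyperbolic by \cite{Me84}. For a probability measure $\mu$ on the set of spanning trees of $G$, let $H(\mu)$ be its Shannon entropy, and let $\mu_e$ be the probability that the tree contains the edge $e$. We put $h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}\label{thm:formula}
The number $a(L_G)$ is the number of spanning trees of $G$, and
\[ \log C(L_G)\,=\,\max_\mu\Big(H(\mu)-\frac12\sum_{e}h(\mu_e)\Big). \]
\end{theorem}

\begin{corollary}\label{cor:values}
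Suppose that $G$ has $v$ vertices, $n$ edges and $f$ faces. Write $C=C(L_G)$ and $a=a(L_G)$.
\begin{enumerate}
\item If $G$ is edge-transitive, then $C^2=a^2(v-1)^{v-1}(f-1)^{f-1}/n^n$.
\item We always have $C^2\geqslant\max\{4/3,\sqrt{2n}/e\}$.
\item If $G$ is simple and 3-connected, then $a^{1/78}\leqslant(4/3)^{n/32}\leqslant C^2\leqslant a\leqslant 2^n$.
\end{enumerate}
\end{corollary}

For example, the tetrahedron gives a link with $12$ crossings and $C=2$. The cycle of length $n$ gives $a=n$ and $C^2=n(1-1/n)^{n-1}>a/e$. Hence the exponent in Theorems~\ref{thm:links} and~\ref{thm:main} cannot be lowered, even at the cost of a constant factor.

\subsection{Earlier work, and what remains open}
The second coefficient of the Jones polynomial of $L_G$, counted from the lowest degree, has absolute value $n-1$ by \cite{DL06}. So in the situation of Corollary~\ref{cor:values}~(3), either of the Alexander and Jones polynomials determines $\log C$ up to a universal factor. This is a relation with quantum invariants of the kind suggested in \cite[Section~1.3]{BFH22}.

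The algebraicity statements are short consequences of a theorem of Kontsevich and Kassel--Reutenauer \cite{KR14}. The value for the cycle is the determinant of $1+x_1+\dots+x_{n-1}$, computed by Ben Aribi \cite{BA22}. The expression in Theorem~\ref{thm:formula} is a Bethe entropy, analogous to the one in Vontobel's work on permanents \cite{Vo13}, and we derive it by the usual recursion for Green functions on trees. Mai and Speicher \cite{MS24} have a variational formula for determinants of semicircular elements.

In the proof of Theorem~\ref{thm:main} we use the random signs of Godsil and Gutman \cite{GG81} and Csikv\'ari's method of towers of double covers \cite{Cs17}. The additional ingredient is a doubling operation on systems of paths which opens short cycles and, up to an arbitrarily small error, does not decrease the determinant. It rests on an elementary form of the diamagnetic inequality.

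These results fall short of a general answer to the questions of \cite{BFH22}. We give no formula for $C(N,\phi)$ in terms of hyperbolic geometry, and our arguments need $\pi_1(N\cut\Sigma)$ to be free. For the same reason we do not prove the following extension of Theorem~\ref{thm:links} to all values of $t$.

\begin{conjecture}
For an alternating knot $K$ we have
\[ \max\{1,t\}\cdot\tautwo(K)(t)\,\leqslant\,|\Delta_K(-t^2)|^{1/2}\qquad\text{for all }t>0, \]
where both sides are normalized to be invariant under $t\mapsto t^{-1}$.
\end{conjecture}

\subsection*{Organization}
Section~\ref{sec:prelim} recalls determinants and proves algebraicity. Section~\ref{sec:paths} introduces the doubling operation, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Homogeneous links are treated in Section~\ref{sec:links}, and the links $L_G$ in Section~\ref{sec:examples}.

\subsection*{Conventions}
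Manifolds are compact and oriented. Graphs may have multiple edges. A cycle in a graph is an embedded circle, so two parallel edges form a cycle of length two.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Fuglede--Kadison determinant}
Let $F$ be a group and $A\in M_n(\R[F])$. We write $\tr_F(A)$ for the sum of the coefficients of the identity element in the diagonal entries. The spectral measure of $AA^*$ is the compactly supported measure $\rho$ on $[0,\infty)$ with moments $\tr_F((AA^*)^j)$. It has mass $n$. The regular Fuglede--Kadison determinant is
\[ \detr_F(A)=\exp\Big(\frac12\int\log x\,d\rho(x)\Big)\in[0,\infty). \]
It is multiplicative for products and for block triangular matrices, and it does not change when $F$ is embedded in a larger group. It takes the value $1$ on $\pm g$ for $g\in F$, and the value $|\det A|$ on a real matrix; see \cite[Section~3.2]{Lu02}. For $s\geqslant0$ we put
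\[ D_A(s)=\detr_F(1+sAA^*)=\exp\int\log(1+sx)\,d\rho(x). \]
By monotone convergence,
\begin{equation}\label{eq:limit}
\detr_F(A)^2=\lim_{s\to\infty}s^{-n}D_A(s).
\end{equation}

\begin{proposition}\label{prop:algebraic}
If $F$ is free and $A\in M_n(\Z[F])$, then $\detr_F(A)$ is algebraic.
\end{proposition}

\begin{proof}
The main theorem of \cite{KR14} states that for $B\in M_n(\Z[F])$ the power series $\exp\sum_{j\geqslant1}\tr_F(B^j)t^j/j$ is algebraic over $\Q(t)$. For $B=AA^*$ and $t=-s$ this is the Taylor series of $1/D_A(s)$. Since $D_A$ is real analytic on $[0,\infty)$, the function $y(u)=u^nD_A(1/u)$ satisfies an equation $P(u,y(u))=0$ for all $u>0$, with $0\ne P\in\Q[u,y]$. We may assume that $u$ does not divide $P$. By \eqref{eq:limit}, the number $\detr_F(A)^2$ is a root of the non-zero polynomial $P(0,y)$.
\end{proof}

\subsection{Fox Jacobians and relative torsion}
Let $\iota\colon F'\to F$ be a homomorphism between free groups of the same finite rank. After choosing bases we obtain words $w_i$ and a Fox Jacobian $(\partial w_i/\partial x_j)$. We denote its regular determinant by $T(\iota)$. A Nielsen transformation of either basis multiplies the Jacobian by a matrix of determinant $1$, so $T(\iota)$ does not depend on the bases.

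\begin{lemma}\label{lem:fox}
In the situation of Corollary~\ref{cor:handlebody} we have $C(N,\phi)=T(\iota)$, where $\iota\colon\pi_1(\Sigma_-)\to\pi_1(N\cut\Sigma)$ is induced by the inclusion.
\end{lemma}

\begin{proof}
The two groups have the same rank, since $\chi(N\cut\Sigma)=\chi(\Sigma)$. The pair $(N\cut\Sigma,\Sigma_-)$ is homotopy equivalent to the reduced mapping cylinder of a map of roses which realizes $\iota$, relative to its source. The equivalence is simple because free groups have trivial Whitehead group. The relative chain complex of the mapping cylinder lies in degrees $2$ and $1$, and its differential is the Fox Jacobian. Now apply Theorem~\ref{thm:known}~(2).
\end{proof}

\section{Doubling systems of paths}\label{sec:paths}

The rows of a Fox Jacobian are the 1-chains of paths in the Cayley tree. We will work with finite models of this situation.

\subsection{Path systems}
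A \emph{path system} $\PP=(X,P)$ consists of a finite graph $X$ with oriented edges and a finite family $P$ of edge paths in $X$. A \emph{passage} is an occurrence of an edge in one of the paths. Its \emph{natural sign} is $+1$ if the edge is traversed in the direction of its orientation, and $-1$ otherwise. The \emph{incidence graph} $I$ is the bipartite graph with vertex set $P\sqcup E(X)$ and one edge for each passage.

Given any assignment $\epsilon$ of signs to the passages, let $J_\epsilon$ be the $P\times E(X)$ matrix whose $(w,e)$-entry is the sum of the signs of the passages of $w$ through $e$. We put $Q_\epsilon=J_\epsilon J_\epsilon^T$, and we write $J$ and $Q$ when the signs are the natural ones. The trace of $Q_\epsilon^j$ is the sum, over the closed walks of length $2j$ in $I$ starting in $P$, of the product of the signs along the walk. Throughout this section $\Delta$ is an upper bound for the valences of $I$. Then the spectrum of $Q_\epsilon$ lies in $[0,\Delta^2]$.

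A closed walk in $I$ determines a loop in $X$: whenever the walk enters a path $w$ by one passage and leaves it by another, we run along $w$ from the midpoint of the first passage to the midpoint of the second.

\begin{definition}
The system $\PP$ is \emph{$m$-tight} if every closed walk of length at most $2m$ in $I$ determines a null-homotopic loop in $X$.
\end{definition}

Given a covering of $X$, the lifts of the paths of $P$ have an incidence graph which covers $I$. A closed walk in $I$ lifts to a closed walk exactly when the corresponding lift of its loop in $X$ is closed.

\subsection{Twisting one path}
We fix $s>0$ and put $g(x)=\log(1+sx)$. Let $w\in P$ be the concatenation of two paths $a$ and $b$ which meet at a vertex $o$. \emph{Twisting $w$} means reversing the natural signs of the passages which belong to $b$.

\begin{lemma}\label{lem:tree}
If $X$ is a tree and $\epsilon$ is obtained by twisting one path, then $\tr g(Q_\epsilon)\geqslant\tr g(Q)$.
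\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\R^{E(X)}$ be the chains of $a$ and $b$, as row vectors. Let $J_0$ be $J$ without the row of $w$, and put $B=1+sJ_0^TJ_0$. The determinants $\det(1+sQ)$ and $\det(1+sQ_\epsilon)$ are
\[ \det(B)\cdot\big(1+s(\alpha\pm\beta)B^{-1}(\alpha\pm\beta)^T\big), \]
with the signs $+$ and $-$ respectively. So we have to show that $\alpha B^{-1}\beta^T\leqslant0$.

Since $X$ is a tree, every 1-cochain is the coboundary of a unique function $\varphi$ on the vertices with $\varphi(o)=0$. In these coordinates the quadratic form of $B$ is
\[ \sum_{e\in E(X)}\big(\varphi(e_+)-\varphi(e_-)\big)^2+s\sum_{w'\in P\setminus\{w\}}\big(\varphi(w'_+)-\varphi(w'_-)\big)^2, \]
where the subscripts denote terminal and initial vertices. The matrix $\Lambda$ of this form is positive definite and has non-positive entries off the diagonal. Hence $\Lambda^{-1}$ has non-negative entries. The functionals $\alpha$ and $\beta$ are $\varphi\mapsto-\varphi(w_-)$ and $\varphi\mapsto\varphi(w_+)$. Therefore $\alpha B^{-1}\beta^T$ is zero if an endpoint of $w$ is $o$, and equals $-(\Lambda^{-1})_{w_-w_+}\leqslant0$ otherwise.
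\end{proof}

For the rest of the section we fix $\eta>0$ and a real polynomial $p$ of degree at most $m$ with $|p'-g'|\leqslant\eta$ on $[0,\Delta^2]$.

\begin{lemma}\label{lem:local}
If $\PP$ is $m$-tight and $\epsilon$ is obtained by twisting one path $w$, then
\[ \tr p(Q_\epsilon)\geqslant\tr p(Q)-2\Delta^2\eta. \]
\end{lemma}

\begin{proof}
Suppose first that $X$ is a tree. Each of $J^TJ$ and $J_\epsilon^TJ_\epsilon$ is obtained from $J_0^TJ_0$ by adding a positive semidefinite matrix of trace at most $\Delta^2$. Such an addition does not decrease any of the ordered eigenvalues, and it increases their sum by at most $\Delta^2$. So it changes the trace of the $\eta$-Lipschitz function $p-g$ by at most $\Delta^2\eta$. It follows that the traces of $(p-g)(Q_\epsilon)$ and $(p-g)(Q)$ differ by at most $2\Delta^2\eta$, and Lemma~\ref{lem:tree} gives the claim.

In general, only closed walks of length at most $2m$ through $w$ contribute to $\tr p(Q_\epsilon)-\tr p(Q)$. They lie in the ball $U\subset I$ of radius $m$ around $w$. As $I$ is bipartite, $\pi_1(U,w)$ is generated by walks of length at most $2m$. By tightness, $U$ lifts isomorphically to a ball $\widetilde U$ in the incidence graph associated with the universal cover of the relevant component of $X$. The paths in $\widetilde U$ form a path system in a finite tree. Its valences are at most $\Delta$, and its ball of radius $m$ around the lift of $w$ is $\widetilde U$. The difference of traces is the same for this system as for $\PP$, so the first case applies.
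\end{proof}

\subsection{The doubling operation}
We also fix $k\leqslant m$. Let $\nu(\PP)$ be the number of cyclically reduced closed walks in $I$ of positive length at most $2k$, counted with base point and direction. Under a covering of incidence graphs of degree $d$, this number is multiplied by at most $d$.

\begin{proposition}\label{prop:double}
There is a constant $c>0$, depending only on $\Delta$ and $m$, with the following property. For every $m$-tight system $\PP$ there are an integer $r\geqslant c\,\nu(\PP)$ and an $m$-tight system $\PP'$, whose incidence graph is a double cover of $I$, such that
\[ \nu(\PP')\leqslant2\nu(\PP)-2r\qquad\text{and}\qquad\tr p(Q')\geqslant2\tr p(Q)-2\Delta^2\eta r. \]
\end{proposition}

\begin{proof}
Among the paths which lie on a cycle of $I$ of length at most $2k$, choose a maximal set $w_1,\dots,w_r$ whose mutual distances in $I$ exceed $m$. Every walk counted by $\nu(\PP)$ contains such a cycle, so it stays within distance $2m$ of some $w_i$. This gives $r\geqslant c\,\nu(\PP)$. Note that a closed walk of length at most $2m$ visits at most one of the $w_i$.

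For each $i$ pick a cycle of length at most $2k$ through $w_i$. It uses two different passages of $w_i$. We split $w_i=a_ib_i$ at a vertex $o_i$ between these two passages. Let $X'$ be obtained from two copies $X^0,X^1$ of $X$ by identifying the two copies of each $o_i$. The paths of $\PP'$ are the two copies of every path other than the $w_i$, together with
\[ a_i^0\,b_i^1\qquad\text{and}\qquad a_i^1\,b_i^0\qquad(1\leqslant i\leqslant r). \]
The incidence graph $I'$ is the double cover of $I$ which exchanges the sheets along the passages of the $b_i$. Each of the $r$ chosen cycles exchanges the sheets exactly once, so it has no closed lift. This proves the first inequality.

Let $\epsilon$ be obtained by twisting all the $w_i$. Decomposing functions on $I'$ into even and odd parts shows that $Q'$ is conjugate to $Q\oplus Q_\epsilon$. Since no closed walk of length at most $2m$ visits two of the $w_i$, the difference $\tr p(Q_\epsilon)-\tr p(Q)$ is the sum of the $r$ differences obtained by twisting them separately. The second inequality now follows from Lemma~\ref{lem:local}.

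It remains to check tightness. Take a closed walk of length at most $2m$ in $I'$, and let $\gamma$ be its loop in $X'$. The image walk in $I$ visits at most one $w_i$. The loop $\gamma$ moves from one copy of $X$ to the other only when it runs over the splitting point of a path above this $w_i$. If this never happens, then $\gamma$ is a copy of a null-homotopic loop in $X$. Otherwise these moments cut $\gamma$ into loops based at $o_i\in X'$, each contained in one copy of $X$. Each of them is freely homotopic, in that copy, to the loop of a subwalk of the image walk from $w_i$ to $w_i$. Since $\PP$ is $m$-tight, all these loops are null-homotopic, and so is $\gamma$.
\end{proof}

\section{The proof of the main inequality}\label{sec:proof}

\subsection{Matchings}
For a finite bipartite graph $I$ we put $Z_I(s)=\sum s^{|S|}$, where $S$ runs over the matchings of $I$, that is, the sets of pairwise disjoint edges. The first part of the next lemma is due to Godsil and Gutman \cite{GG81}, and the second is in \cite{Cs17}.

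\begin{lemma}\label{lem:matchings}
Let $I$ be the incidence graph of a path system and let $s>0$.
\begin{enumerate}
\item The average of $\det(1+sQ_\epsilon)$ over all sign assignments $\epsilon$ is $Z_I(s)$.
\item If $I'\to I$ is a double cover, then $Z_{I'}(s)\leqslant Z_I(s)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Cauchy--Binet formula, the coefficient of $s^j$ in $\det(1+sQ_\epsilon)$ is the sum of the squares of the $j\times j$ minors of $J_\epsilon$. Each minor is a signed sum over the matchings with a given vertex set. The product of the terms of two different matchings has average zero.

(2) A matching of $I'$ projects to a multiset of edges of $I$ in which each vertex has valence at most two. Its components are doubled edges, paths and cycles. A doubled edge comes from exactly one matching of its preimage. A path or a cycle comes from at most two, because the lift of one edge determines the other lifts. For the trivial double cover there are exactly two, since all cycles of $I$ have even length.
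\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the Fox Jacobian. The words $w_i$ form a path system $\PP_0$ in the rose with $n$ petals. Let $I_0$ be its incidence graph and let $\Delta\geqslant1$ bound its valences. The polynomial $Z_{I_0}$ has degree at most $n$, and its coefficient of $s^n$ is $\per(M)$. By \eqref{eq:limit} it suffices to prove that
\begin{equation}\label{eq:goal}
D_A(s)\leqslant Z_{I_0}(s)\qquad\text{for every }s>0.
\end{equation}

Fix $s$ and $\delta>0$, and let $g(x)=\log(1+sx)$. We make the following choices in order, with all estimates on $[0,\Delta^2]$.
\begin{enumerate}
\item[(a)] Choose a polynomial $q$, of degree at most $k$ say, with $|q-g|\leqslant\delta$. This fixes the function $\nu$.
\item[(b)] Choose $\eta>0$ with $\Delta^2\eta\,\nu(\PP_0)\leqslant\delta$.
\item[(c)] Choose a polynomial $p$ with $|p-g|\leqslant\delta$ and $|p'-g'|\leqslant\eta$, and choose $m\geqslant\max\{k,\deg p\}$.
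\end{enumerate}

The free group is residually a finite 2-group. So the rose has a regular cover, of degree $d_1$ say, which is a tower of double covers and has no cycle of length at most $\Delta m$. The lifts of the words form an $m$-tight system $\PP_1$. The matrix $A$ describes the lifts of the words to the Cayley tree, so the spectrum of $AA^*$ lies in $[0,\Delta^2]$. All closed walks of length at most $2m$ in the incidence graph of $\PP_1$ lift to closed walks over that tree. Hence
\[ \tr_Fp(AA^*)=\tr p(Q_1)/d_1. \]

We apply Proposition~\ref{prop:double} repeatedly. This gives systems $\PP_j$ and integers $r_j$, where the incidence graph $I_j$ has degree $d_j=2^{j-1}d_1$ over $I_0$, and
\[ \frac{\nu(\PP_{j+1})}{d_{j+1}}\leqslant\frac{\nu(\PP_j)}{d_j}-\frac{r_j}{d_j},\qquad
\frac{\tr p(Q_{j+1})}{d_{j+1}}\geqslant\frac{\tr p(Q_j)}{d_j}-\Delta^2\eta\,\frac{r_j}{d_j}. \]
The first inequality gives $\sum_jr_j/d_j\leqslant\nu(\PP_0)$. Since $r_j\geqslant c\,\nu(\PP_j)$, it follows that $\nu(\PP_j)/d_j\to0$. The second inequality and (b) give $\tr_Fp(AA^*)\leqslant\tr p(Q_j)/d_j+\delta$ for all $j$. The matrix $Q_j$ has size $nd_j$, so (a) and (c) yield
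\begin{equation}\label{eq:step}
\log D_A(s)\leqslant\tr q(Q_j)/d_j+(3n+1)\delta.
\end{equation}

A closed walk whose edges form a tree uses each edge an even number of times, so its contribution to a trace does not depend on the signs. The number of all other closed walks of length at most $2k$ in $I_j$ is bounded by $\nu(\PP_j)$ times a constant depending on $\Delta$ and $k$. Thus for large $j$ and every sign assignment $\epsilon$ we have
\[ \tr q(Q_j)/d_j\leqslant\tr q(Q_{j,\epsilon})/d_j+\delta\leqslant\log\det(1+sQ_{j,\epsilon})/d_j+(n+1)\delta. \]
By Lemma~\ref{lem:matchings} we can choose $\epsilon$ such that
\[ \det(1+sQ_{j,\epsilon})\leqslant Z_{I_j}(s)\leqslant Z_{I_0}(s)^{d_j}. \]
Together with \eqref{eq:step} this gives $\log D_A(s)\leqslant\log Z_{I_0}(s)+(4n+2)\delta$. As $\delta$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:handlebody}]
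Use the basis of $\pi_1(N\cut\Sigma)$ dual to the disks. Reading off the intersections along the loops gives words with letter matrix $M$. Now combine Lemma~\ref{lem:fox}, Proposition~\ref{prop:algebraic} and Theorem~\ref{thm:main}.
\end{proof}

\section{Homogeneous links}\label{sec:links}

We call a connected Seifert surface $\Sigma\subset S^3$ \emph{free} if $\pi_1(S^3\setminus\Sigma)$ is free. In that case we put $T(\Sigma)=T(\iota)$, where $\iota\colon\pi_1(\Sigma)\to\pi_1(S^3\setminus\Sigma)$ pushes loops off to the negative side. Sending all generators to $1$ turns the Fox Jacobian of $\iota$ into a Seifert matrix, up to a change of bases. We write $a(\Sigma)$ for the absolute value of its determinant.

\subsection{Special alternating diagrams}
Let $\Gamma\subset S^2$ be a connected bipartite graph with at least one edge, with black and white vertices. Its edges are oriented from black to white. Replacing the vertices by disks in $S^2$ and the edges by half-twisted bands, all of the same sign, gives a surface $\Sigma_\Gamma$. These are the surfaces which Seifert's algorithm produces from special alternating diagrams.

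For an edge $e$, let $b(e)$ and $w(e)$ be its black and white endpoints, and let $r(e)$ be the face on its left. The complement of $\Sigma_\Gamma$ is homotopy equivalent to a graph with one vertex above $S^2$, one below, and one edge $x_r$ through each face $r$. In particular $\Sigma_\Gamma$ is free. Pushing off moves the black disks to one side of $S^2$ and the white disks to the other. The push-off of the core of a band crosses $S^2$ once, on a side of the band which depends only on the sign of the twist. After reflecting $S^2$ if necessary, the push-off is therefore the graph map $e\mapsto x_{r(e)}$.

Fix an edge $e_0$. Let $F$ be the free group with a generator $u_v$ for each vertex and a generator $x_r$ for each face, except that we set $u_{b(e_0)}=u_{w(e_0)}=x_{r(e_0)}=1$. Consider the words
\begin{equation}\label{eq:words}
W_e=u_{b(e)}\,x_{r(e)}\,u_{w(e)}^{-1}\qquad(e\ne e_0).
\end{equation}
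By Euler's formula their number is the rank of $F$. Let $A$ be their Fox Jacobian and $M$ their letter matrix.

\begin{lemma}\label{lem:words}
We have $T(\Sigma_\Gamma)=\detr_F(A)$ and $a(\Sigma_\Gamma)=|\det M|$.
\end{lemma}

\begin{proof}
Let $F_0\subset F$ be generated by the $x_r$; this is the fundamental group of the complement of $\Sigma_\Gamma$. Choose a spanning tree of $\Gamma$ containing $e_0$, and put $W_{e_0}=1$. We multiply the words $W_e^{\pm1}$ along the fundamental loops of the tree based at $b(e_0)$, and along the paths in the tree from $b(e_0)$ to the vertices $v\notin e_0$. These loops and paths give a basis of the free group on the edges other than $e_0$. So the new words arise from \eqref{eq:words} by Nielsen transformations.

A loop gives its push-off, which lies in $F_0$. The path to $v$ gives a word in $F_0\cdot u_v^{-1}$. The new Jacobian is thus block triangular. One diagonal block is the Jacobian of the push-off, and the other is a diagonal matrix with entries in $\pm F$. This proves the first equality. The second follows in the same way, since sending the generators to $1$ turns $A$ into $M$, up to the signs of the columns of white vertices.
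\end{proof}

The next lemma belongs to Tutte's theory of trinities; see \cite{JKR12} for its role in sutured Floer homology. We include the proof, which is Kasteleyn's parity argument.

\begin{lemma}\label{lem:signs}
We have $\per(M)=|\det M|$.
\end{lemma}

\begin{proof}
Put a vertex in each face of $\Gamma$ and join it to the corners of that face. This divides $S^2$ into triangles, one to the left and one to the right of each edge of $\Gamma$. Adjacent triangles are of opposite types. Put a vertex $e$ in the left triangle of each edge $e$, and join it to the three corners $b(e),w(e),r(e)$. These tripods form a plane bipartite graph with one face of length six for each right triangle. Deleting the four vertices of the tripod of $e_0$ leaves the incidence graph of the words \eqref{eq:words}.

Two perfect matchings of the incidence graph differ along disjoint cycles. Such a cycle, of length $2j$ say, bounds a disk which misses the deleted tripod. Suppose that the interior of the disk contains $V$ vertices, $E$ edges and $\Phi$ faces. The interior vertices are matched among themselves, so $V$ is even. From $V-E+\Phi=1$ and $6\Phi=2E+2j$ we see that $j$ is odd. A cyclic permutation of odd length is even. Hence all non-zero terms in the expansion of $\det M$ have the same sign.
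\end{proof}

By Theorem~\ref{thm:main} and the last two lemmas,
\begin{equation}\label{eq:special}
T(\Sigma_\Gamma)^2\leqslant a(\Sigma_\Gamma).
\end{equation}

\subsection{Murasugi sums}

\begin{lemma}\label{lem:murasugi}
A Murasugi sum $\Sigma$ of free surfaces $\Sigma_1,\Sigma_2$ is free, and
\[ T(\Sigma)=T(\Sigma_1)T(\Sigma_2),\qquad a(\Sigma)=a(\Sigma_1)a(\Sigma_2). \]
\end{lemma}

\begin{proof}
We use Stallings' description of the push-off. A sphere $S$ divides $S^3$ into balls $B_1,B_2$ with $\Sigma_i=\Sigma\cap B_i$, and $D=\Sigma\cap S$ is a disk. By van Kampen's theorem, $\pi_1(S^3\setminus\Sigma)=F_1*F_2$, where $F_i=\pi_1(B_i\setminus\Sigma_i)\cong\pi_1(S^3\setminus\Sigma_i)$. We number the balls so that $D$ is pushed into $B_1$. Then a basis of $\pi_1(\Sigma_1)$ gives the same words in $F_1$ as it does for $\Sigma_1$ alone.

Choose a basis of $\pi_1(\Sigma_2)$ consisting of loops which are based in $D$ and meet $D$ only in an initial and a final arc. Such a basis is obtained from a spanning tree in a spine which has $D$ as a vertex. The push-off of one of these loops has the form $ywy'$ with $y,y'\in F_1$ and $w\in F_2$. The inclusion into $S^3\setminus\Sigma_2$ kills $F_1$, so $w$ is the word obtained for $\Sigma_2$ alone.

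The Jacobian for $\Sigma$ is therefore block triangular. Its diagonal blocks are the Jacobians for $\Sigma_1$ and $\Sigma_2$, except that the rows of the second are multiplied by group elements. Both formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $\Sigma$ be obtained from a connected homogeneous diagram of $L$ by Seifert's algorithm. By \cite{Cr89}, it is an iterated Murasugi sum of surfaces of the form $\Sigma_\Gamma$, and its Seifert matrix is non-singular. So $L$ is non-split, $\Sigma$ is Thurston norm minimizing, and $a(L)=a(\Sigma)$. By Lemma~\ref{lem:murasugi} the complement of $\Sigma$ is a handlebody, and Lemma~\ref{lem:fox} gives $C(L)=T(\Sigma)$. This number is algebraic by Proposition~\ref{prop:algebraic}. The upper bound follows from \eqref{eq:special} and Lemma~\ref{lem:murasugi}, and the lower bound is Theorem~\ref{thm:known}~(1).
\end{proof}

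\section{Examples from plane graphs}\label{sec:examples}

Let $G$ be as in Theorem~\ref{thm:formula}, with $n$ edges and $\kappa$ spanning trees. We orient its edges. Let $d$ be the dimension of its cycle space in $\R^n$, and let $V$ be an $n\times d$ matrix whose columns form an orthonormal basis of that space. We write $v_e^T$ for the row of $V$ belonging to the edge $e$. It is non-zero because $G$ has no bridge. Let $F$ now be the free group with one generator $x_e$ for each edge of $G$, and put
\[ Y=\sum_ex_e\,v_ev_e^T\in M_d(\R[F]). \]

\begin{lemma}\label{lem:reduction}
We have $a(L_G)=\kappa$ and $C(L_G)=\kappa\cdot\detr_F(Y)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:words} for $\Gamma=\Gamma_G$. In the Jacobian of the words \eqref{eq:words}, multiply the row of $u_bx_ru_w^{-1}$ on the left by $u_b^{-1}$, and the column of each $u_v$ on the right by $u_v$. The row then has the entries $1,1,-x_r$ in the columns of $u_b,x_r,u_w$, as far as these columns are present.

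The faces of $\Gamma_G$ are quadrilaterals, one for each edge $e$ of $G$. If $b,w,b',w'$ are the corners in counterclockwise order, then the face lies to the left of $bw$ and of $b'w'$. Subtracting one of the two rows from the other lets us remove the column of $x_e$ together with one row. What remains is
\[ (\delta_b-\delta_{b'})-x_e(\delta_w-\delta_{w'}), \]
where $\delta_v$ is the unit vector in the column of $u_v$, or zero if this column is absent. The face $r(e_0)$ has only one row, which already has this form up to sign. We arrive at the matrix $(D\mid-XD')$. Here $X$ is diagonal with entries $x_e$, and $D,D'$ are the signed incidence matrices of $G$ and of its dual, each with one column deleted.

The columns of $D$ and $D'$ span the cut space and the cycle space, which are orthogonal complements. By the matrix-tree theorem both Gram determinants equal $\kappa$. Setting $X=1$ gives $a(L_G)=\kappa$. Passing to orthonormal bases of the two spaces makes the matrix block triangular and gives $C(L_G)=\kappa\cdot\detr(V^TXV)$. So far one of the entries of $X$ is $1$. Multiplying $X$ by a new generator does not change the determinant, and it turns the $n$ entries into a basis of a free group.
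\end{proof}

For $\eta\geqslant0$ and $\theta,p\in\R^n$ we put
\[ f_\eta(\theta)=\log\det\Big(\eta+\sum_e\exp(\theta_e)\,v_ev_e^T\Big),\qquad
\psi_\eta(p)=\inf_\theta\big(f_\eta(\theta)-p\cdot\theta\big). \]
By the Cauchy--Binet formula,
\begin{equation}\label{eq:binet}
\exp f_\eta(\theta)=\sum_{|S|\leqslant d}c_S\,\eta^{d-|S|}\exp\Big(\sum_{e\in S}\theta_e\Big),
\end{equation}
where $S$ runs over sets of edges and $c_S$ is the Gram determinant of $(v_e)_{e\in S}$. Let $\Pi\subset[0,1]^n$ be the convex hull of the indicator vectors of the sets with $c_S>0$. It has non-empty interior. By the standard properties of finite exponential families, for $\eta>0$ the function $\psi_\eta$ is continuous on $\Pi$, and $\nabla f_\eta$ is a diffeomorphism onto the interior of $\Pi$. On $\Pi$ we define
\[ B_\eta(p)=2\psi_\eta(p)-\sum_eh(p_e). \]

\begin{lemma}\label{lem:concave}
For $\eta>0$ the function $B_\eta$ is concave.
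\end{lemma}

\begin{proof}
Let $p=\nabla f_\eta(\theta)$. Write $\gamma_e=\exp(\theta_e)$ and $K=\eta+\sum\gamma_ev_ev_e^T$. The symmetric matrix with entries $R_{ee'}=\sqrt{\gamma_e\gamma_{e'}}\,v_e^TK^{-1}v_{e'}$ satisfies $0\leqslant R\leqslant1$ and $R_{ee}=p_e$. The Hessian $\mathcal H$ of $f_\eta$ has diagonal entries $p_e(1-p_e)$ and other entries $-R_{ee'}^2$. From $R^2\leqslant R$ we get $\sum_{e'\ne e}R_{ee'}^2\leqslant p_e(1-p_e)$. By diagonal dominance $\mathcal H\leqslant2\mathcal D$, where $\mathcal D$ is the diagonal part of $\mathcal H$. The Hessian of $B_\eta$ at $p$ is $-2\mathcal H^{-1}+\mathcal D^{-1}\leqslant0$.
\end{proof}

\begin{lemma}\label{lem:bethe}
For $\eta>0$ we have $\log\detr_F(\eta^2+YY^*)=\max_\Pi B_\eta$.
\end{lemma}

\begin{proof}
Consider the graph on $F\times\{0,1\}$ in which an edge labelled $e$ joins $(y,0)$ to $(yx_e,1)$. Each component is an $n$-regular tree with one edge of each label at every vertex. The operator $\mathcal A=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$ is its adjacency operator, with the matrix weight $v_ev_e^T$ on the edges labelled $e$. Since the graph is bipartite, the diagonal blocks of $(\eta+i\mathcal A)^{-1}$ are those of $\eta(\eta^2+\mathcal A^2)^{-1}$. They are positive definite of norm at most $1/\eta$. The same holds on every subtree.

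Removing an edge labelled $e$ from a component leaves two isomorphic rooted trees. Let $G_e$ be the block of the resolvent at the root of either one, and put $\gamma_e=v_e^TG_ev_e\in(0,1/\eta]$. This is a smooth function of $\eta$. With $K=\eta+\sum\gamma_ev_ev_e^T$, the Schur complement formula shows that the diagonal blocks of $(\eta+i\mathcal A)^{-1}$ equal $K^{-1}$, and that $G_e=(K-\gamma_ev_ev_e^T)^{-1}$. The second identity gives
\begin{equation}\label{eq:cavity}
p_e:=\gamma_e\,v_e^TK^{-1}v_e=\frac{\gamma_e^2}{1+\gamma_e^2}.
\end{equation}
Equation \eqref{eq:cavity} says that $\gamma=\gamma(\eta)$ is a critical point of
\[ \Psi(\eta,\gamma)=2\log\det\Big(\eta+\sum_e\gamma_ev_ev_e^T\Big)-\sum_e\log(1+\gamma_e^2). \]
Therefore
\[ \frac{d}{d\eta}\Psi(\eta,\gamma(\eta))=2\tr K^{-1}=\frac{d}{d\eta}\log\detr_F(\eta^2+YY^*). \]
Both functions are $2d\log\eta+o(1)$ as $\eta\to\infty$, so they are equal.

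Put $\theta_e=\log\gamma_e$. The point $p$ in \eqref{eq:cavity} is $\nabla f_\eta(\theta)$, so $\psi_\eta(p)=f_\eta(\theta)-p\cdot\theta$ and $\nabla\psi_\eta(p)=-\theta$. Equation \eqref{eq:cavity} also gives $h'(p_e)=-2\theta_e$ and $h(p_e)+2p_e\theta_e=\log(1+\gamma_e^2)$. Thus $p$ is a critical point of $B_\eta$, with value $\Psi(\eta,\gamma(\eta))$. By Lemma~\ref{lem:concave} it is a maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
As $\eta$ decreases to $0$, the continuous functions $B_\eta$ decrease pointwise to $B_0$ on the compact set $\Pi$. Their maxima therefore converge to the maximum of $B_0$. By Lemmas~\ref{lem:reduction} and~\ref{lem:bethe},
\[ 2\log C(L_G)=2\log\kappa+\max_\Pi B_0. \]
For $\eta=0$ only the sets with $|S|=d$ contribute to \eqref{eq:binet}. For these, $c_S=1/\kappa$ if $S$ is the complement of a spanning tree, and $c_S=0$ otherwise. By the Gibbs variational principle, $\psi_0(p)+\log\kappa$ is the largest entropy of a measure $\mu$ on spanning trees with $\mu_e=1-p_e$ for all $e$, and it is $-\infty$ if there is no such measure. Since $h(1-p)=h(p)$, the formula follows.
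\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
(1) The function $B_0$ is concave, being a limit of concave functions, and it is invariant under the automorphisms of $G$. So the maximum is attained by a measure with $\mu_e=(v-1)/n$ for every $e$. The uniform measure has this property and has the largest possible entropy, namely $\log a$. Substituting it in Theorem~\ref{thm:formula} gives the claim.

(2) Suppose that $G$ contains a cycle of length $j$. There are $j$ spanning trees which agree outside the cycle and omit one of its edges each. For the uniform measure on them,
\[ \exp\Big(2H(\mu)-\sum_eh(\mu_e)\Big)=\frac{(j-1)^{j-1}}{j^{j-2}}=:\lambda(j). \]
A minimal edge cut of size $j$ gives the same value: fix a spanning tree on each side and choose one edge of the cut uniformly. By \cite{LO01}, the largest size of a cycle times the largest size of a minimal cut is at least $2n$. So we can take $j\geqslant\sqrt{2n}$, and in particular $j\geqslant3$. Finally $\lambda(j)>j/e$, and $\lambda(j)\geqslant\lambda(3)=4/3$.

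(3) The formula in Theorem~\ref{thm:formula} does not change when $G$ is replaced by its dual, so we may assume that $v\geqslant n/2$. A connected simple graph of minimal valence at least three has a spanning tree with at least $v/4$ leaves \cite{KW91}. By the four color theorem, these leaves contain a set $U$ of at least $v/16$ vertices which are pairwise non-adjacent in $G$. The graph $G\setminus U$ is connected. Fix a spanning tree of it, and attach each vertex of $U$ by one of its edges, chosen uniformly and independently. A vertex of valence $j$ contributes the factor $\lambda(j)\geqslant4/3$. Hence $C^2\geqslant(4/3)^{n/32}$. The remaining inequalities follow from Theorem~\ref{thm:links}, from $a\leqslant2^n$, and from $(4/3)^{78}>2^{32}$.
\end{proof}

\end{document}
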